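\documentclass[letterpaper,11pt]{article}
\usepackage{amsthm,amsfonts,amssymb,amsmath}
\usepackage[round,authoryear]{natbib}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\newcommand{\B}{\mathbb B}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\Lz}{\mathcal L_0^2}
\newcommand{\Zd}{{\mathbb Z^d}}
\newcommand{\Nd}{{\mathbb N^d}}
\newcommand{\one}{{\bf 1}}
\newcommand{\zero}{{\bf 0}}

\title{A Short Proof of the Wang--Woodroofe Invariance Principle
for Stationary Random Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}\sloppy
\maketitle

\begin{abstract}
We give an elementary proof of the central limit theorem and the invariance
principle of Wang and Woodroofe, in every dimension and with second moments
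only. The random field is approximated by polynomials in bounded functions of
the innovations. Doob's inequality controls the error, and a single cumulant
bound gives both asymptotic normality and tightness for the polynomials.
\end{abstract}

\section{Introduction}

The invariance principle for sums of independent random variables goes back to
\citet{donsker}, and \citet{wichura} proved a version for sums over rectangles
in $\Zd$. For a stationary sequence $\{X_k\}$ adapted to a filtration
$\{\F_k\}$, it has been known since \citet{gordin} that independence can be
traded for a bound on conditional expectations. Two such \emph{projective
conditions} are
\begin{equation}\label{eq:dim1}
\sum_{k\ge1}\frac{\|\E(X_k\mid\F_0)\|_2}{k^{1/2}}<\infty
\quad\mbox{and}\quad
\sum_{k\ge0}\|\E(X_k\mid\F_0)-\E(X_k\mid\F_{-1})\|_2<\infty .
\end{equation}
The first is a convenient sufficient form of the condition of \citet{mw}, and
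the second is due to \citet{hannan}.

Random fields are harder, because $\Zd$ has no canonical past.
\citet{bolthausen} treated mixing fields, \citet{dedecker} used the
lexicographic order, and \citet{evw} used physical dependence measures. For
functions of an i.i.d.\ field, \citet{ww} extended the first condition
in~\eqref{eq:dim1}, and \citet{vw} then extended the second. The full
Maxwell--Woodroofe condition was reached by \citet{pz} and \citet{giraudo}.

The purpose of this paper is to prove the theorem of Wang and Woodroofe from
textbook facts alone. We keep their setting. Let $\{\epsilon_k\}_{k\in\Zd}$ be
the coordinates of the product space $(\mathbb R^\Zd,\mathcal B^\Zd,P^\Zd)$,
and let $T_k$ be the shifts, so that $\epsilon_l\circ T_k=\epsilon_{l+k}$.
With $\preceq$ denoting the coordinatewise order, put
\[
\F_k=\sigma(\epsilon_l:l\preceq k),\qquad k\in(\mathbb Z\cup\{\infty\})^d .
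\]
Let $\Lz$ be the space of square integrable functions with mean zero, and let
$\zero$ and $\one$ be the constant vectors in $\Zd$. Fix rectangles
$V_n=\prod_{i=1}^d\{1,\dots,m_i\}$, where each $m_i=m_i^{(n)}$ tends to
infinity with $n$. For $t\in[0,1]^d$ and $k\in\Zd$, set
$V_n(t)=\prod_i[0,m_it_i]$ and $R_k=\prod_i(k_i-1,k_i]$. The partial sums and
their continuous interpolation are
\[
S_n(f)=\sum_{k\in V_n}f\circ T_k,\qquad
B_{n,t}(f)=\sum_{k\in V_n}\lambda(V_n(t)\cap R_k)\,f\circ T_k,
\]
where $\lambda$ is Lebesgue measure. The Brownian sheet $\B$ is the continuous
centered Gaussian field on $[0,1]^d$ with covariance $\prod_i\min(s_i,t_i)$.
Finally, with $\mathbb N=\{1,2,\dots\}$ and $[k]=k_1\cdots k_d$, let
\[
\widetilde\Delta_{d,p}(f)
=\sum_{k\in\Nd}\frac{\|\E(f\circ T_k\mid\F_\one)\|_p}{[k]^{1/2}} .
\]

\begin{Thm}\label{thm:main}
Let $d\ge1$, and let $f\in\Lz$ be $\F_\zero$-measurable with
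$\widetilde\Delta_{d,2}(f)<\infty$. Then $\E(S_n(f)^2)/|V_n|$ has a finite
limit $\sigma^2$, and
\[
\frac{S_n(f)}{|V_n|^{1/2}}\Rightarrow\mathcal N(0,\sigma^2),\qquad
\frac{B_{n,\cdot}(f)}{|V_n|^{1/2}}\Rightarrow\sigma\B(\cdot)
\quad\mbox{in }C[0,1]^d .
\]
\end{Thm}

This contains Theorem~1.1 of \citet{ww}, where the last convergence requires
in addition $f\in L^p$ and $\widetilde\Delta_{d,p}(f)<\infty$ for some $p>2$.
That $p=2$ suffices was shown by \citet{vw}, so the contribution here is the
proof.

The earlier proofs approximate $f$ by a function whose own limit theorem takes
work. \citet{ww} use $m$-dependent approximants. They iterate the inequality
of \citet{puw}, and quote a central limit theorem and an invariance principle
for $m$-dependent fields. \citet{kvw} also rely on a central limit theorem for
$m$-dependent fields. \citet{vw} use orthomartingale approximants. They need a
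coboundary decomposition with $2^d$ terms and a uniform integrability lemma
based on truncation and Burkholder's inequality, and they take the
finite-dimensional convergence of orthomartingales from \citet{ww}.
\citet{giraudo} likewise reduces the problem to the limit theorem for
orthomartingales \citep{volny,cdv}.

None of these steps is needed below. We span $\Lz$ by products of bounded
centered functions of finitely many $\epsilon_k$. Conditioning on $\F_k$
either fixes such a product or annihilates it. Hence the projective condition
can be read off from Pythagoras' theorem, and the approximants can be taken
\emph{bounded} as well as finitely dependent. For such functions the
invariance principle is a counting argument. The outside results that we use
are Doob's $L^2$ inequality, the method of moments in terms of cumulants, and
Kolmogorov's tightness criterion. Each is stated where it is applied.

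\begin{Rem}
The closest work is \citet{vw}. The two inequalities in
Lemma~\ref{lem:approx}(i) and Proposition~\ref{prop:max} are essentially their
Lemmas~6.2 and~5.2, and we prove both in full. The first is a $d$-dimensional
form of Copson's inequality \citep[Theorem~345]{hlp}. The second rests on the
iteration of Doob's inequality due to \citet{cairoli}. The
decomposition~\eqref{eq:decomp} is a regrouping of that of \citet{hoeffding},
and the cumulant count is the dependency graph argument of \citet{janson}.
Applying cumulants to polynomials and then passing to a limit is a known route
to central limit theorems for endomorphisms of compact groups. It originates
with Leonov; see \citet{cc}. Our observation is that, with these
approximants, the two inequalities and one cumulant bound make up the entire
proof.
\end{Rem}

Section~\ref{sec:approx} constructs the approximation. Section~\ref{sec:clt}
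proves the central limit theorem for polynomials, and Section~\ref{sec:ip}
adds tightness and deduces Theorem~\ref{thm:main}. The maximal inequality is
proved in Section~\ref{sec:max}.

\section{Polynomial Approximation}\label{sec:approx}

Let $A\subset\Zd$ be finite and nonempty. A \emph{monomial on $A$} is a
product
\[
u=\prod_{k\in A}\phi_k(\epsilon_k),\qquad
\phi_k\mbox{ bounded and Borel},\quad \int\phi_k\,{\rm d}P=0 .
\]
A \emph{polynomial} is a finite linear combination of monomials. By
independence, for every $\Lambda\subset\Zd$,
\begin{equation}\label{eq:mono}
\E(u\mid\epsilon_k,\ k\in\Lambda)=
\begin{cases}u&\mbox{if }A\subset\Lambda,\\0&\mbox{otherwise.}\end{cases}
\end{equation}
In particular, monomials on different sets are orthogonal. The polynomials are
dense in $\Lz$. Indeed, finite products of indicators of events
$\{\epsilon_k\in E_k\}$ span a dense subspace of $L^2$. Writing each factor as
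its mean plus a centered function turns such a product into a constant plus a
polynomial.

The \emph{corner} of $A$ is the point
$(\max_{k\in A}k_1,\dots,\max_{k\in A}k_d)$. Let $H_j$ be the closed linear
span of the monomials on sets with corner $j$. By the previous paragraph and
the definition of the shifts,
\begin{equation}\label{eq:decomp}
\Lz=\bigoplus_{j\in\Zd}H_j\quad\mbox{(orthogonal sum)},\qquad
H_j\circ T_k=H_{j+k}.
\end{equation}
A set with corner $j$ lies in $\{l:l\preceq k\}$ exactly when $j\preceq k$.
So~\eqref{eq:mono} gives, for all $u\in H_j$ and
$k\in(\mathbb Z\cup\{\infty\})^d$,
\begin{equation}\label{eq:cond}
\E(u\mid\F_k)=
\begin{cases}u&\mbox{if }j\preceq k,\\0&\mbox{otherwise.}\end{cases}
\end{equation}
For $f\in\Lz$, let $f_j$ be its component in $H_j$, and define
\[
\|f\|_*=\sum_{j\in\Zd}\|f_j\|_2 .
\]

\begin{Lem}\label{lem:approx}
Let $f\in\Lz$.
\begin{itemize}
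\item[(i)] If $f$ is $\F_\zero$-measurable, then
$\|f\|_*\le2^{d/2}\widetilde\Delta_{d,2}(f)$.
\item[(ii)] If $\|f\|_*<\infty$, then $\|f-g_N\|_*\to0$ for some sequence of
polynomials $g_N$.
\end{itemize}
\end{Lem}

\begin{proof}
(i) Put $a_l=\|f_{\one-l}\|_2$ for $l\in\Nd$. By~\eqref{eq:decomp}
and~\eqref{eq:cond}, $f_j=0$ unless $j\preceq\zero$, and
$\|\E(f\circ T_k\mid\F_\one)\|_2^2=\sum_{l\succeq k}a_l^2$ for $k\in\Nd$.
Exactly $[l]$ points $k\in\Nd$ satisfy $k\preceq l$. Hence, by the
Cauchy--Schwarz inequality,
\[
\|f\|_*=\sum_{l\in\Nd}a_l
=\sum_{k\in\Nd}\sum_{l\succeq k}\frac{a_l}{[l]}
\le\sum_{k\in\Nd}\Big(\sum_{l\succeq k}\frac1{[l]^2}\Big)^{1/2}
\|\E(f\circ T_k\mid\F_\one)\|_2 .
\]
The sum in parentheses equals $\prod_i\sum_{b\ge k_i}b^{-2}\le2^d/[k]$.

(ii) Given $\delta>0$, take a finite nonempty set $J$ with
$\sum_{j\notin J}\|f_j\|_2<\delta$. For each $j\in J$, the definition of $H_j$
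provides a polynomial $h_j\in H_j$ with $\|f_j-h_j\|_2<\delta/|J|$. Then
$\|f-\sum_{j\in J}h_j\|_*<2\delta$.
\end{proof}

From now on we write $W_{n,t}(f)=B_{n,t}(f)/|V_n|^{1/2}$. The next inequality
turns approximation of $f$ into uniform approximation of this process.

\begin{Prop}\label{prop:max}
For all $f\in\Lz$ and all $n$,
\[
\Big\|\sup_{t\in[0,1]^d}|W_{n,t}(f)|\Big\|_2\le2^d\|f\|_* .
\]
\end{Prop}

Its proof, in Section~\ref{sec:max}, uses only~\eqref{eq:decomp},
\eqref{eq:cond} and Doob's inequality.

\section{A Central Limit Theorem}\label{sec:clt}

In this section $g$ is a fixed polynomial. It is bounded and centered, and
for some $L\in\mathbb N$ it depends only on the $\epsilon_l$ with
$|l|_\infty\le L$.

We recall the standard properties of cumulants \citep[see][Chapter~3]{pt}. The
joint cumulant $\kappa(X_1,\dots,X_r)$ of bounded random variables is the
coefficient of $z_1\cdots z_r$ in the Taylor series of
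$\log\E\exp(\sum_az_aX_a)$ at the origin. It is multilinear, and it is a
universal polynomial in the mixed moments. It vanishes if the variables split
into two nonempty groups independent of each other. With
$\kappa_r(Y)=\kappa(Y,\dots,Y)$, we have $\kappa_1(Y)=\E Y$,
$\kappa_2(Y)={\rm Var}(Y)$ and
\begin{equation}\label{eq:moments}
\E Y^r=\sum_\pi\prod_{b\in\pi}\kappa_{|b|}(Y),
\end{equation}
where $\pi$ runs over the partitions of $\{1,\dots,r\}$. The method of moments
therefore takes the following form: if $\E Y_n=0$, $\E Y_n^2\to v\ge0$ and
$\kappa_r(Y_n)\to0$ for each $r\ge3$, then $Y_n\Rightarrow\mathcal N(0,v)$.

\begin{Lem}\label{lem:cum}
For each $r\ge2$ there is a constant $C_r$, depending only on $r$, $d$ and
$g$, such that for all finitely supported real families $\{w_k\}_{k\in\Zd}$,
\[
\Big|\kappa_r\Big(\sum_kw_k\,g\circ T_k\Big)\Big|\le C_r\sum_k|w_k|^r .
\]
\end{Lem}

\begin{proof}
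By multilinearity, the cumulant equals
\[
\sum_{k^1,\dots,k^r\in\Zd}w_{k^1}\cdots w_{k^r}\,
\kappa(g\circ T_{k^1},\dots,g\circ T_{k^r}).
\]
The joint cumulants here are bounded in terms of $r$ and $\|g\|_\infty$. Join
$a,b\in\{1,\dots,r\}$ by an edge when $|k^a-k^b|_\infty\le2L$. Different
components of this graph involve disjoint sets of innovations, so the joint
cumulant vanishes unless the graph is connected. Once any one of the points
$k^a$ is fixed, at most $(4Lr+1)^{d(r-1)}$ tuples give a connected graph. It
remains to sum the inequality
$|w_{k^1}\cdots w_{k^r}|\le r^{-1}\sum_a|w_{k^a}|^r$ over the tuples with a
connected graph.
\end{proof}

We apply the lemma to
\[
W_{n,t}(g)=\sum_{k\in\Zd}w_k(t)\,g\circ T_k,\qquad
w_k(t)=|V_n|^{-1/2}\lambda(V_n(t)\cap R_k).
\]
These weights lie in $[0,|V_n|^{-1/2}]$ and vanish for $k\notin V_n$. Put
$\gamma(l)=\E[g\,(g\circ T_l)]$, which is zero for $|l|_\infty>2L$.

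\begin{Prop}\label{prop:clt}
We have $\E W_{n,\one}(g)^2\to\sigma(g)^2:=\sum_l\gamma(l)$, and the
finite-dimensional distributions of $W_{n,\cdot}(g)$ converge to those of
$\sigma(g)\B$.
\end{Prop}

\begin{proof}
Fix $s,t\in[0,1]^d$ and $l\in\Zd$. Then
\[
\sum_kw_k(s)w_{k+l}(t)=\prod_{i=1}^d\frac1{m_i}\sum_{a\in\mathbb Z}
\lambda\big([0,m_is_i]\cap(a-1,a]\big)\,
\lambda\big([0,m_it_i]\cap(a+l_i-1,a+l_i]\big).
\]
Let $x_i=m_i\min(s_i,t_i)$. The summand on the right lies in $[0,1]$. It
equals $1$ if $|l_i|+1\le a\le x_i-|l_i|$, and it vanishes unless
$1\le a<x_i+|l_i|+1$. So the sum over $a$ is within $2|l_i|+1$ of $x_i$, and
\[
\E[W_{n,s}(g)W_{n,t}(g)]=\sum_{|l|_\infty\le2L}\gamma(l)\sum_kw_k(s)w_{k+l}(t)
\longrightarrow\sum_l\gamma(l)\prod_{i=1}^d\min(s_i,t_i).
\]
The case $s=t=\one$ gives the first assertion, and shows that
$\sum_l\gamma(l)\ge0$.

Now let $Y_n=\sum_{a=1}^q\theta_aW_{n,t^a}(g)$, with fixed
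$\theta_a\in\mathbb R$ and $t^a\in[0,1]^d$. It is centered, and its variance
tends to that of $\sigma(g)\sum_a\theta_a\B(t^a)$. It has at most $|V_n|$
nonzero weights, each of size $O(|V_n|^{-1/2})$. By Lemma~\ref{lem:cum},
$\kappa_r(Y_n)=O(|V_n|^{1-r/2})\to0$ for $r\ge3$. The method of moments and
the Cram\'er--Wold device give the second assertion.
\end{proof}

\section{An Invariance Principle}\label{sec:ip}

We use Kolmogorov's criterion in the following form
\citep[Corollary~16.9]{kallenberg}. Continuous random fields $X_n$ on
$[0,1]^d$ with $X_n(\zero)=0$ are tight in $C[0,1]^d$ if there are $r,C>0$
such that $\E|X_n(s)-X_n(t)|^r\le C|s-t|_1^{d+1}$ for all $n$, $s$ and $t$.
Here $|x|_1=\sum_i|x_i|$.

\begin{Thm}\label{thm:ip}
If $f\in\Lz$ and $\|f\|_*<\infty$, then $\|W_{n,\one}(f)\|_2$ has a finite
limit $\sigma$, and $W_{n,\cdot}(f)\Rightarrow\sigma\B$ in $C[0,1]^d$.
\end{Thm}

\begin{proof}
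Consider first a polynomial $g$. By Proposition~\ref{prop:clt}, only tightness
is missing. The increment $Y=W_{n,s}(g)-W_{n,t}(g)$ has weights
$w_k=w_k(s)-w_k(t)$. Let $D$ be the symmetric difference of $V_n(s)$ and
$V_n(t)$. Then $|V_n|^{1/2}|w_k|\le\lambda(D\cap R_k)\le1$, and so
\[
\sum_kw_k^2\le\frac{\lambda(D)}{|V_n|}\le|s-t|_1 .
\]
For $r\ge2$, Lemma~\ref{lem:cum} now gives
$|\kappa_r(Y)|\le C_r(\sum_kw_k^2)^{r/2}\le C_r|s-t|_1^{r/2}$. Since
$\kappa_1(Y)=0$, formula~\eqref{eq:moments} yields
\[
\E Y^{2d+2}\le C|s-t|_1^{d+1},
\]
with $C$ independent of $n$, $s$ and $t$. Kolmogorov's criterion applies, and
the theorem holds for polynomials.

For general $f$, take $g_N$ from Lemma~\ref{lem:approx}(ii), and put
$\sigma_N=\sigma(g_N)\ge0$. By Proposition~\ref{prop:max}, for all $n$,
\begin{equation}\label{eq:close}
\Big\|\sup_t|W_{n,t}(f)-W_{n,t}(g_N)|\Big\|_2\le\delta_N:=2^d\|f-g_N\|_*,
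\end{equation}
and $\delta_N\to0$. The upper and lower limits of $\|W_{n,\one}(f)\|_2$ thus
lie within $\delta_N$ of $\sigma_N$, for every $N$. So they have a common
finite value $\sigma$, and $\sigma_N\to\sigma$. If $F:C[0,1]^d\to\mathbb R$ is
bounded and $1$-Lipschitz, then~\eqref{eq:close} and the polynomial case give
\[
\limsup_{n\to\infty}|\E F(W_{n,\cdot}(f))-\E F(\sigma\B)|
\le\delta_N+|\E F(\sigma_N\B)-\E F(\sigma\B)| .
\]
The right-hand side tends to $0$ as $N\to\infty$, by bounded convergence. This
proves the weak convergence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:approx}(i), $\|f\|_*<\infty$, so Theorem~\ref{thm:ip}
applies. The assertions about $S_n(f)$ follow because
$S_n(f)/|V_n|^{1/2}=W_{n,\one}(f)$.
\end{proof}

\begin{Rem}
Theorem~\ref{thm:ip} does not require $f$ to be adapted. By~\eqref{eq:cond},
$f\mapsto f_j$ is the projection $P_j$ of \citet{vw}, so $\|f\|_*<\infty$ is
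their version of Hannan's condition. The argument therefore also proves their
invariance principle, in its $C[0,1]^d$ form.
\end{Rem}

\section{A Maximal Inequality}\label{sec:max}

Doob's inequality states that a nonnegative submartingale $\xi_1,\dots,\xi_m$
satisfies $\|\max_a\xi_a\|_2\le2\|\xi_m\|_2$. We apply it once in each
coordinate.

\begin{proof}[Proof of Proposition~\ref{prop:max}]
Fix $n$, and let $\rho(f)=\|\sup_t|W_{n,t}(f)|\|_2$. This is a seminorm on
$\Lz$, and it is continuous because $\rho(f)\le|V_n|^{1/2}\|f\|_2$. Hence
$\rho(f)\le\sum_j\rho(f_j)$, and it is enough to show that
$\rho(u)\le2^d\|u\|_2$ for $u\in H_j$.

For $l\in V_n$, let $M_l=\sum_{\one\preceq k\preceq l}u\circ T_k$. On each
cell of the grid $\prod_i\{0,1/m_i,\dots,1\}$, the function
$t\mapsto B_{n,t}(u)$ is affine in each coordinate separately. Its absolute
value is therefore largest at a grid point, which means that
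$\sup_t|B_{n,t}(u)|=\max_{l\in V_n}|M_l|$. For $0\le i\le d$, set
\[
Z_i=\max\{|M_l|:\ l\in V_n,\ l_q=m_q\mbox{ for all }q>i\}.
\]
Thus $Z_d=\sup_t|B_{n,t}(u)|$ and $Z_0=|S_n(u)|$.

Fix $i\ge1$, and let $\G_a=\sigma(\epsilon_k:k_i\le j_i+a)$. Since
$u\circ T_k\in H_{j+k}$, formula~\eqref{eq:cond} shows that
$\E(u\circ T_k\mid\G_a)$ equals $u\circ T_k$ if $k_i\le a$, and $0$ otherwise.
So $l_i\mapsto M_l$ is a martingale for the filtration $\{\G_a\}$, whatever
the other coordinates of $l$ are. A maximum of finitely many submartingales is
a submartingale, and hence so is
\[
\xi_a=\max_{l_1,\dots,l_{i-1}}
|M_{(l_1,\dots,l_{i-1},a,m_{i+1},\dots,m_d)}|,\qquad 1\le a\le m_i,
\]
where each $l_q$ runs over $\{1,\dots,m_q\}$. Here $\max_a\xi_a=Z_i$ and
$\xi_{m_i}=Z_{i-1}$, so $\|Z_i\|_2\le2\|Z_{i-1}\|_2$. Finally, the functions
$u\circ T_k$ are orthogonal by~\eqref{eq:decomp}. Therefore
\[
|V_n|^{1/2}\rho(u)=\|Z_d\|_2\le2^d\|S_n(u)\|_2=2^d|V_n|^{1/2}\|u\|_2 .
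\qedhere
\]
\end{proof}

\end{document}
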